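\documentclass[psamsfonts]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem*}{Problem}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zmod}[1]{\mathbb{Z}/_{\!#1}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\B}{\mathcal{B}}

\title[On topological complexity of $3$-manifolds]
{On topological complexity of orientable $3$-manifolds and smooth $\mathbb{Z}/\!_p$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine topological complexity of every closed orientable $3$-manifold. Except for $S^3$, $\RP^3$, $T^3$ and connected sums of copies of $S^1\times S^2$, it is $6$ or $7$, and the value can be read off from the prime decomposition and the Seifert invariants. In particular, a homology $3$-sphere other than $S^3$ has topological complexity $6$ if it is Seifert fibred and $7$ otherwise. As an application, we compute equivariant topological complexity of all smooth $\zmod{p}$-spheres whose fixed point set is a non-simply-connected $3$-manifold.
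\end{abstract}

\maketitle

\section{Introduction}

A robot whose positions form a space $X$ needs a rule that tells it how to travel from any position to any other. Unless $X$ is contractible, such a rule cannot depend continuously on the two positions. Farber's \textit{topological complexity} $TC(X)$ is the least number of continuous rules which together do the job \cite{Farber}. (Section \ref{sect:TC} has the details.) The invariant is modelled on Lusternik--Schnirelmann category, but has proved much harder to compute. Its values on closed surfaces were completed only in 2017, by Dranishnikov \cite{DrSurf} and by Cohen and Vandembroucq \cite{CVKlein}. The category of closed $3$-manifolds, by contrast, has been known since the work of G\'omez-Larra\~naga and Gonz\'alez-Acu\~na \cite{GG}: it is $2$, $3$ or $4$ according as the fundamental group is trivial, non-trivial and free, or not free.

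The gap is also felt in the equivariant setting. B\l aszczyk and Kaluba \cite{BK} separated non-linear actions on spheres from linear ones by means of topological complexity of the fixed point set. Their basic examples have a homology $3$-sphere as the fixed point set, and LS category gave them the lower bound $4$.

Several families of $3$-manifolds have been understood. Lens spaces were treated by Farber and Grant \cite{FG}, hyperbolic manifolds by Dranishnikov \cite{DrHyp} (see also Li \cite{Li}), and connected sums of projective spaces by Cohen and Vandembroucq \cite{CVsum}. Iwase and Miyata \cite{IM} dealt with $S^3/Q_8$, and Minowa \cite{Minowa} with $S^3/Q_{8m}$. Estimates and further values for Seifert manifolds are due to Grant \cite{Grant} and to Daundkar, Santhanam and Thandar \cite{DST}. For free products and connected sums see \cite{DS, Neo}, and for manifolds with $TC\leq 3$ see \cite{Pavesic}.

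This paper settles all closed orientable $3$-manifolds. Call an irreducible one, other than $S^3$, \textit{tame} if at least one of the following holds:
\begin{enumerate}
\item[(a)] it is Seifert fibred over an orientable surface, and the multiplicities of the exceptional fibres (if any) are pairwise coprime;
\item[(b)] its fundamental group is finite and its first homology group is cyclic.
\end{enumerate}
We prove that $TC$ equals $2$ for $S^3$, equals $4$ for $\RP^3$, $T^3$ and $S^1\times S^2$, and equals $5$ for connected sums of two or more copies of $S^1\times S^2$. Every other closed orientable $3$-manifold has $TC$ equal to $6$ or $7$. The value is $6$ exactly when all irreducible summands are tame and, if there are at least two of them, their fundamental groups are finite of pairwise coprime orders (Theorem \ref{thm:main}). It follows that the examples from \cite{BK} mentioned above have equivariant topological complexity $6$ or $7$, according as the fixed point set is Seifert fibred or not (Corollary \ref{cor:spheres}).

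Our starting point is the canonical class of Costa and Farber \cite{CF}, in the equivariant form given to it by Farber, Grant, Lupton and Oprea \cite{FGLO}. The role of centralizers was brought out there and in \cite{FM}, and the idea of discarding a low-dimensional singular set comes from \cite{DrHyp}. For Seifert manifolds the singular set is not low-dimensional and the obstruction is often a torsion class. We locate it at pairs of exceptional fibres. The lower bounds for the Poincar\'e sphere and for connected sums of $S^1\times S^2$ need separate arguments (Lemma \ref{lem:quaternion} and Proposition \ref{prop:free}).

Section \ref{sec:prelim} sets up the obstruction and collects facts about $3$-manifolds. Aspherical manifolds are handled in Section \ref{sec:aspherical}, spherical ones in Section \ref{sec:spherical}, and connected sums in Section \ref{sec:sums}, where the classification is assembled. Section \ref{sec:actions} turns to group actions and states what remains open. A calculation in the binary octahedral group, needed for Theorem \ref{thm:spherical}, is deferred to the appendix.\medskip

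\noindent\textbf{Notation.} All invariants are non-reduced, so that $TC(S^3)=\cat(S^3)=2$. Homology has integral coefficients unless stated otherwise. We write $H^\Lambda_*$ and $H^*_\Lambda$ for homology and cohomology of the Borel construction of a $\Lambda$-space, $C(g)$ for a centralizer, $N(H)$ for a normalizer, and $\Delta H=\{(h,h)\mid h\in H\}$.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ is a closed connected oriented $3$-manifold with universal cover $\widetilde M$. We put $G=\pi_1(M)$ and $\Pi=G\times G$.

\subsection{Topological complexity}\label{sect:TC}

A \textit{motion planner} on an open set $U\subseteq X\times X$ is a section over $U$ of the fibration which sends a path in $X$ to its pair of endpoints. The least number of such sets needed to cover $X\times X$ is $TC(X)$. By \cite{Farber}, we have $TC(M)\leq 2\cat(M)-1\leq 7$. The product inequality and the zero-divisor bound from the same paper give
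\begin{equation}\label{eq:small}
TC(S^3)=2,\qquad TC(\RP^3)=TC(T^3)=TC(S^1\times S^2)=4,
\end{equation}
where for $\RP^3=SO(3)$ one also uses that $TC=\cat$ on connected Lie groups.

\subsection{The obstruction}\label{sect:obstruction}

The group $\Pi$ acts on the set $G$ by $(a,b)g=agb^{-1}$, and hence on the infinite join $E=G*G*\cdots$. This is a simplicial complex with vertex set $G\times\mathbb N$, and we call $g$ the \textit{label} of the vertex $(g,i)$. Let $E_k$ be the join of the first $k$ factors; it has dimension $k-1$. For a non-empty subset $X\subseteq G$, let $E(X)$ consist of the simplices with all labels in $X$. Each $E(X)$ is contractible.

Put $Y=E/\Pi$. A free $\Pi$-complex has a $\Pi$-map to $E$, unique up to homotopy, so there is a canonical map $\kappa\colon B\Pi\to Y$. If $Z\subseteq G$ is a central subgroup, then $\Delta Z$ acts trivially on $E$ and $\kappa$ factors through $B\bPi$, where $\bPi=\Pi/\Delta Z$. We also write $\kappa$ for composites with maps into $B\Pi$ or $B\bPi$. Define
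\[ \mu(M)=\kappa_*[M\times M]\in H_6(Y). \]
The construction of $Y$ is functorial in the group. In particular, a map $M\to M'$ of degree $d$ sends $\mu(M)$ to $d^2\mu(M')$. If $G$ is abelian, then $Y=BG$ and $\kappa$ is induced by $(a,b)\mapsto ab^{-1}$.

\begin{lemma}[cf. \cite{FGLO}]\label{lem:nerve}
If $U_1,\ldots,U_k\subseteq M\times M$ admit motion planners, then the preimage of their union in $\widetilde M\times\widetilde M$ has a $\Pi$-map to $E_k$.
\end{lemma}

\begin{proof}
Given $(x,y)$ over $U_i$, lift the path chosen by the planner to a path starting at $x$. It ends at $g_i(x,y)y$ for a unique $g_i(x,y)\in G$, and the function $g_i$ is locally constant and equivariant. Use the $g_i$ as labels and a subordinate partition of unity as barycentric coordinates.
\end{proof}

\begin{proposition}\label{prop:criterion}
$TC(M)=7$ if and only if $\mu(M)\neq 0$.
\end{proposition}

\begin{proof}
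If $TC(M)\leq 6$, then $\kappa\colon M\times M\to Y$ factors through the $5$-dimensional complex $E_6/\Pi$, so $\mu(M)=0$.

Conversely, let $I\subseteq \Z[G]$ be the augmentation ideal. By \cite[Theorem 7]{CF}, we have $TC(M)\leq 6$ provided that the canonical class $\mathfrak v\in H^1(M\times M;I)$ satisfies $\mathfrak v^6=0$. Up to sign, $\mathfrak v$ is pulled back from the equivariant cocycle on $E$ which sends an edge with labels $g_0$, $g_1$ to $g_1-g_0$. So $\mathfrak v^6$ is also pulled back from an equivariant cocycle on $E$. Its Poincar\'e dual in the group of coinvariants $(I^{\otimes 6})_\Pi$ is therefore the value of a class in $H^6(Y;(I^{\otimes 6})_\Pi)$ on $\mu(M)$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\Lambda\to\bPi$ be a homomorphism and $\Lambda_0\subseteq\Lambda$ a normal subgroup which fixes an element of $G$. Then $\kappa\colon B\Lambda\to Y$ factors, up to homotopy, through $B(\Lambda/\Lambda_0)$.
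\end{lemma}

\begin{proof}
The group $\Lambda/\Lambda_0$ acts on the contractible subcomplex $E(G^{\Lambda_0})$.
\end{proof}

\subsection{Cosets of centralizers}\label{sect:cosets}

A pair $(a,b)$ fixes a simplex with labels $g_0,\ldots,g_m$ if and only if $a=g_0bg_0^{-1}$ and $b$ commutes with all $g_0^{-1}g_i$. Thus the stabilizer of a simplex in $\bPi=\Pi/\Delta Z$ is non-trivial precisely when its labels lie in a coset $gC(b)$ with $b\notin Z$. Call an invariant subcomplex $S\subseteq E$ \textit{ample} if it contains all such simplices. Unless we say otherwise, $Z=1$.

\begin{lemma}\label{lem:ample}
Let $S$ be ample.
\begin{enumerate}
\item If $z\in H_n(\bPi)$ and $\kappa_*z=0$, then $z$ lies in the image of $H_n^{\bPi}(S)$.
\item If $u\in H^n(\bPi;L)$ restricts to zero in $H^n_{\bPi}(S;L)$ and pulls back non-trivially to $M\times M$, then $TC(M)>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
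We have $H_n(\bPi)=H_n^{\bPi}(E)$, and the action is free outside $S$. Hence $H_n^{\bPi}(E,S)=H_n(Y,S/\Pi)$, which proves (1). For the same reason the class in (2) is represented by an equivariant simplicial cocycle on $E$. This cocycle vanishes on $E_n$, so Lemma \ref{lem:nerve} applies.
\end{proof}

We compute with ample subcomplexes as follows. Let $\Lambda$ be a subgroup of $\Pi$ or $\bPi$ and $S_0\subseteq S$ a pair of invariant subcomplexes. Suppose that $S=S_0\cup\bigcup_{X\in\mathcal X}E(X)$ for an invariant family $\mathcal X$, and that each simplex of $S$ outside $S_0$ lies in just one $E(X)$. Write $\Lambda_X$ for the stabilizer of $X$. Shapiro's lemma gives
\begin{equation}\label{eq:sum}
H_n^\Lambda(S,S_0)=\bigoplus_{X\in\mathcal X/\Lambda}H_n^{\Lambda_X}\big(E(X),E(X)\cap S_0\big),
\end{equation}
and each summand sits in an exact sequence
\begin{equation}\label{eq:exact}
H_n(\Lambda_X)\to H_n^{\Lambda_X}\big(E(X),E(X)\cap S_0\big)\to H_{n-1}^{\Lambda_X}\big(E(X)\cap S_0\big)\to H_{n-1}(\Lambda_X).
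\end{equation}
The dual statements hold in cohomology, and any coefficients may be used.

In practice $\mathcal X$ consists of the cosets of a conjugation-invariant family of subgroups. The stabilizer of a subgroup $H$ is
\[ \Pi_H=\{(a,b)\in N(H)\times N(H)\mid ab^{-1}\in H\}\cong H\rtimes N(H). \]
We often take $S_0=\coprod_g E(\{g\})$. Then $H_*^\Pi(S_0)=H_*(\Delta G)$ and $H_*^{\Pi_H}(E(H)\cap S_0)=H_*(\Delta N(H))$.

Note also that a centralizer $C=C(y)$ which is infinite cyclic is its own centralizer. So $N(C)$ is either $C$ or infinite dihedral. If moreover $C(x)$ is cyclic for every $x\in C-\{1\}$, then $C(x)=C$ for all such $x$. Two distinct centralizers with this property therefore meet trivially.

\subsection{Three-manifolds}\label{sect:3mfds}

We use the following facts, which include geometrization; see \cite{AFW, Scott}. An irreducible $M$ is either aspherical or a spherical space form $S^3/G$.

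A Seifert fibration of $M$ over an orientable surface is the orbit map of an effective circle action without fixed points. The class $h\in G$ of a regular fibre is then central, and an exceptional fibre of multiplicity $a$ represents an element $q$ with $q^a=h$.

Let $M$ be aspherical and Seifert fibred over any surface. Then $h$ has infinite order, and $\Gamma=G/\langle h\rangle$ acts properly, cocompactly and without reflections on the hyperbolic or Euclidean plane. An element of $G$ centralizes $h$ if it preserves the orientation of the plane, and inverts $h$ otherwise. Exceptional fibres correspond to orbits of rotation centres. The orientable Euclidean bases are the torus and the spheres with multiplicities $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. If $G$ is virtually abelian, then $M$ is one of the six orientable flat manifolds. Five of them are fibred over orientable surfaces, and the sixth is the Hantzsche--Wendt manifold.

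Let $M=S^3/G$. We may assume that $G\subseteq U(2)$, and then the scalars give a circle action for which $\langle h\rangle$ is the group of scalars in $G$. Sylow subgroups of $G$ are cyclic or generalized quaternion, and the only possible involution is $-1$. If $G$ is not cyclic, then $\Gamma=G/\langle h\rangle$ is dihedral of order $2m$ with $m\geq 2$, or is $A_4$, $S_4$ or $A_5$. The multiplicities are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, respectively. If $\Gamma=S_4$, then $G$ is the product of the binary octahedral group $O^*$ and a cyclic group of odd order.

Finally, let $M$ be aspherical and not Seifert fibred. A theorem of Jaco--Shalen and Johannson \cite[Section 2.5]{AFW} implies that a non-cyclic centralizer of a non-trivial element is conjugate into the fundamental group of a JSJ piece. If there are no JSJ tori, then all such centralizers are cyclic.

\section{Aspherical manifolds}\label{sec:aspherical}

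\subsection{Circle actions}\label{sect:circle}

Throughout this section $M$ is Seifert fibred over an orientable surface, with exceptional fibres $F_i$ of multiplicities $a_i$ representing elements $q_i$. We put $d_{ij}=\gcd(a_i,a_j)$, $Z=\langle h\rangle$ and $\Gamma=G/Z$.

Let $\B$ be the Borel construction of the diagonal circle action on $M\times M$. Then $\pi_1(\B)=\bPi$, so $\kappa$ factors through $\B$. The Borel construction $\B_{ij}\subseteq\B$ of the torus $F_i\times F_j$ is aspherical, with fundamental group
\[ \Z^2/\langle(a_i,a_j)\rangle\cong\Z\times\zmod{d_{ij}}. \]
Hence $H_6(\B_{ij})\cong\zmod{d_{ij}}$. The next lemma refines an observation of Grant \cite{Grant}. It does not need $M$ to be aspherical.

\begin{lemma}\label{lem:circle}
The class $\mu(M)$ lies in the sum of the groups $\kappa_*H_6(\B_{ij})$ with $i\neq j$. In particular, it is annihilated by the least common multiple of the numbers $d_{ij}$, $i\neq j$.
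\end{lemma}

\begin{proof}
The circle acts freely outside the tori $F_i\times F_j$, and the orbit space has dimension $5$. Thus $H_6(\B,\bigcup\B_{ij})=0$, and the image of $[M\times M]$ in $H_6(\B)$ comes from $\bigoplus H_6(\B_{ij})$. The torsion subgroup of $\pi_1(\B_{ii})$ is generated by $(q_i,q_i)$, which fixes $1\in G$. By Lemma \ref{lem:fixed}, the restriction of $\kappa$ to $\B_{ii}$ factors through a circle.
\end{proof}

\begin{proposition}\label{prop:noncoprime}
If $M$ is aspherical and $d_{ij}>1$ for some $i\neq j$, then $\mu(M)\neq 0$.
\end{proposition}

\begin{proof}
The group $\Gamma$ preserves orientation, so commutation is transitive on $\Gamma-\{1\}$. Hence distinct centralizers of non-trivial elements of $\Gamma$ meet trivially. Let $S'$ be the union of the subcomplexes spanned by their cosets in the infinite join of $\Gamma$. Its preimage $S\subseteq E$ is ample with respect to $Z$.

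Let $A\cong\zmod{a_i}\times\zmod{a_j}$ be the subgroup of $\Gamma\times\Gamma$ generated by the images of $(q_i,1)$ and $(1,q_j)$. We claim that $H_2^A(S')=0$. The images of $q_i$ and $q_j$ are rotations whose centres lie in different orbits, so $A$ acts freely on $\Gamma$. Suppose that the stabilizer in $A$ of a coset $\gamma H$ of a centralizer is not cyclic. Then it contains non-trivial elements $(x,1)$ and $(1,y)$. Both $\gamma^{-1}x\gamma$ and $y$ lie in the abelian group $H$, so they have the same centre, which is impossible. Thus all these stabilizers are cyclic and have $H_2=0$. The claim follows from \eqref{eq:sum} and \eqref{eq:exact}, where $S_0$ consists of the simplices with a single label.

Now suppose that $\mu(M)=0$. Since $h$ has infinite order, $\B=B\bPi$. Let $\mathcal S\to\B$ be the associated bundle with fibre $S$. By Lemma \ref{lem:ample}, the image of $[M\times M]$ in $H_6(\B)$ lifts to $H_6(\mathcal S)$. Cap with the equivariant Thom class of the oriented normal bundle of $F_i\times F_j$, which has rank $4$. This shows that the class $[F_i\times F_j]\in H_2(\B_{ij})$ lifts to $H_2(\mathcal S|_{\B_{ij}})$. Therefore its image in $H_2(A)$ comes from $H_2^A(S')=0$. But this image generates $H_2(A)\cong\zmod{d_{ij}}$, a contradiction.
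\end{proof}

\begin{proposition}\label{prop:coprime}
If $M\neq T^3$ is aspherical and the $a_i$ are pairwise coprime, then $TC(M)=6$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{lem:circle} and Proposition \ref{prop:criterion}.

Put $L=\Q[\bPi]$. Poincar\'e duality and Shapiro's lemma give $H^n(\Pi;L)\cong H_{6-n}(Z;\Q)$, which is zero for $n\leq 4$ and is $\Q$ for $n=5$. The Gysin sequence of the central extension $\Delta Z\to\Pi\to\bPi$ then shows, by induction on $n$, that $H^n(\bPi;L)=0$ for $n\leq 4$. It follows that inflation is an isomorphism
\[ H^5(\bPi;L)\cong H^5(\Pi;L)=\Q. \]
By Lemma \ref{lem:ample} it remains to find an ample $S$ with $H^5_{\bPi}(S;L)=0$.

Either $\Gamma$ is Fuchsian, or $\Gamma=\Z^2$ and $G$ is non-abelian. Consider the preimages $H\cong\Z^2$ in $G$ of the maximal cyclic subgroups of $\Gamma$. In both cases any two of them meet in $Z$, and each $C(b)$ with $b\notin Z$ lies in one of them. Let $S=\bigcup E(gH)$ and $S_0=\coprod E(gZ)$. The components of $S_0$ are contractible, with stabilizers in $\bPi$ isomorphic to $Z\times\Gamma$. This group has rational cohomological dimension $3$. Hence $S_0$, and likewise each $E(H)\cap S_0$, has no equivariant cohomology with coefficients in $L$ above degree $3$. The group $\Pi_H/\Delta Z$ is an extension of $N(H)/Z\subseteq\Gamma$ by $H$, so its rational cohomological dimension is at most $4$. The duals of \eqref{eq:sum} and \eqref{eq:exact} now give $H^5_{\bPi}(S;L)=0$.
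\end{proof}

\subsection{Non-orientable bases}

Here and in the next section $M$ is aspherical, so that $[M\times M]$ generates $H_6(\Pi)=\Z$. By Lemma \ref{lem:ample}, we have $\mu(M)\neq 0$ as soon as $H_6^\Pi(S)\to H_6(\Pi)$ fails to be surjective for some ample $S$.

\begin{proposition}\label{prop:nonorientable}
If $M$ is Seifert fibred over a non-orientable surface and $G$ is not virtually abelian, then $\mu(M)\neq 0$.
\end{proposition}

\begin{proof}
The subgroup $G_0=C(h)$ has index $2$, and the elements outside it act on the plane as glide reflections. For a glide axis $\ell$, let $K_\ell\subseteq G$ be its stabilizer. As $\Gamma$ contains no reflections, $K_\ell/\langle h\rangle$ acts on $\ell$ faithfully by translations. So $K_\ell$ has cohomological dimension $2$. Moreover $N(K_\ell)=K_\ell$, and each element outside $G_0$ lies in exactly one $K_\ell$.

We claim that each $C(y)$ with $y\neq 1$ lies in $G_0$ or in some $K_\ell$. Suppose that $y$ commutes with $x\notin G_0$, and let $\ell$ be the axis of $x$. Then $y\in K_\ell$, and $y\notin\langle h\rangle$ because $x$ inverts $h$. So $y$ acts as a non-trivial translation or glide along $\ell$. Any $g\in C(y)$ then preserves $\ell$, except possibly when the plane is Euclidean and $y$ is a translation. In that case we may replace $g$ by $gx$ and assume that $g\in G_0$, so that $g$ is a translation too. It is parallel to $\ell$, since otherwise $g$, $y$ and $h$ would generate an abelian subgroup of finite index. This proves the claim.

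Put $S_0=E(G_0)\sqcup E(G-G_0)$. By the claim, $S=S_0\cup\bigcup E(gK_\ell)$ is ample. The stabilizer of $K_\ell$ is $K_\ell\times K_\ell$, of cohomological dimension $4$, and $E(K_\ell)\cap S_0$ has two contractible components. So $H_6^\Pi(S,S_0)=0$ by \eqref{eq:sum} and \eqref{eq:exact}. Finally, $H_6^\Pi(S_0)$ is the homology of a subgroup of index $2$ in $\Pi$, and its image in $H_6(\Pi)$ is $2\Z$.
\end{proof}

\begin{proposition}\label{prop:HW}
If $M$ is the Hantzsche--Wendt manifold, then $\mu(M)\neq 0$.
\end{proposition}

\begin{proof}
Let $\varphi\colon G\to V=(\zmod{2})^2$ be the holonomy and $L$ its kernel, the translation lattice. The action of $V$ on $L\otimes\mathbb R$ is the sum of the three non-trivial characters. For $y\neq 1$ the group $\varphi(C(y))$ fixes the non-zero vector $y^2\in L$, so it has order at most $2$.

Let $K$ be the complete graph with vertex set $V$. The group $V$ acts on $K$ by translation of vertices, and $\Pi$ acts through $\delta(a,b)=\varphi(a)\varphi(b)^{-1}$. Applying $\varphi$ to labels gives a $\Pi$-map from the smallest ample subcomplex to $K$. Suppose that $\mu(M)=0$. Then $[M\times M]$ lifts to $H_6^\Pi(K)$. Let $o\in H^2(V;H_1(K))$ be the class of the extension
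\[ 0\to H_1(K)\to \mathcal C_1(K)\to \mathcal C_0(K)\to\Z\to 0. \]
Cap product with $\delta^*o$ annihilates the image of $H_6^\Pi(K)$, so $\delta^*o=0$ by Poincar\'e duality.

The kernel of $\delta$ contains $\Delta G$, and contains $L\times L$ with finite index. The coinvariants of $\Delta G$ on $L\times L$ are finite, hence so is the abelianization of $\ker\delta$. Thus $H^1(\ker\delta;H_1(K))=0$, so $\delta^*$ is injective in degree $2$, and $o=0$. On the other hand, $K$ is the $1$-skeleton of the boundary $S^2$ of a tetrahedron. The connecting map of
\[ 0\to\Z\to\mathcal C_2(S^2)\to H_1(K)\to 0 \]
sends $o$ to the Euler class of this $V$-sphere. Modulo $2$, that class is the product of the three non-zero elements of $H^1(V;\zmod{2})$, which is not zero.
\end{proof}

\subsection{Manifolds without a Seifert fibration}

\begin{proposition}\label{prop:JSJ}
If $M$ is aspherical and not Seifert fibred, then $\mu(M)\neq 0$.
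\end{proposition}

\begin{proof}
Suppose first that there are JSJ tori, and let $\mathcal T$ be the associated Bass--Serre tree. For cells $c$, $c'$ of $\mathcal T$ in the same orbit put $E_{c,c'}=E(\{g\mid gc'=c\})$. The pairs $(c,c')$ are the cells of a $\Pi$-graph, namely the saturated diagonal of $\mathcal T$ in the sense of \cite{LM}. Let $S_0=\bigcup E_{c,c'}$. Consider a simplex of $S_0$ with labels $g_0,\ldots,g_m$. The pairs whose complex contains it form a copy of the subtree fixed by all $g_0^{-1}g_i$. Consequently, the sequence of chain complexes
\[ 0\to\bigoplus_{\text{edges }(e,e')}\mathcal C_*(E_{e,e'})\to\bigoplus_{\text{vertices }(v,v')}\mathcal C_*(E_{v,v'})\to \mathcal C_*(S_0)\to 0 \]
is exact. It yields an exact sequence
\[ \bigoplus_v H_6(G_v\times G_v)\to H_6^\Pi(S_0)\to\bigoplus_e H_5(G_e\times G_e), \]
where $v$ and $e$ run over the JSJ pieces and tori. The groups $G_v$ and $G_e$ have cohomological dimension $2$, so $H_6^\Pi(S_0)=0$. If there are no JSJ tori, put $S_0=\coprod E(\{g\})$. Then again $H_6^\Pi(S_0)=H_6(G)=0$.

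Now consider the centralizers $C$ of non-trivial elements for which $E(C)\not\subseteq S_0$. They are infinite cyclic. In the first case $C$ fixes no vertex of $\mathcal T$, and hence neither does any non-trivial element of $C$. So in both cases $E(C)\cap S_0=\coprod_{g\in C}E(\{g\})$, and $C(x)$ is cyclic for all $x\in C-\{1\}$. By Section \ref{sect:cosets}, distinct such groups meet trivially, and $N(C)=C$ since $G$ is torsion-free. Thus $S=S_0\cup\bigcup E(gC)$ is ample and
\[ H_6^\Pi(S,S_0)=\bigoplus_C H_6(C\times C,\Delta C)=0. \]
We conclude that $H_6^\Pi(S)=0$.
\end{proof}

Propositions \ref{prop:noncoprime}--\ref{prop:JSJ} cover all cases, and we obtain:

\begin{thm}\label{thm:aspherical}
Let $M\neq T^3$ be aspherical. Then $TC(M)=6$ if $M$ is tame, and $TC(M)=7$ otherwise.
\end{thm}

\section{Spherical space forms}\label{sec:spherical}

If $M=S^3/G$, then $H_3(G)$ is cyclic of order $|G|$ and is generated by the image of $[M]$. We need two lower bounds. The first is essentially the calculation of Farber and Grant \cite{FG}, and it holds for any $M$.

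\begin{lemma}\label{lem:cyclic}
Suppose that a homomorphism $G\to\zmod{m}$, $m\geq 3$, sends $[M]$ to a generator of $H_3(\zmod{m})$. Then $TC(M)\geq 6$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ generate $H^1$ and $H^2$ of $B\zmod{m}$ with coefficients in $\zmod{m}$. Then $xy$ evaluates to a unit on $[M]$. The composite $M\times M\to Y\to B\zmod{m}$ pulls $xy^2$ back to
\[ (x_1-x_2)(y_1-y_2)^2=-2(x_1-x_2)y_1y_2, \]
where the subscripts refer to the two factors. The product of this class with $x_2$ is $-2x_1y_1x_2y_2\neq 0$. So $\kappa$ does not factor through the $4$-dimensional complex $E_5/\Pi$.
\end{proof}

\begin{lemma}\label{lem:quaternion}
Let $M=S^3/G$, and let $\alpha\colon H\to H'$ be an isomorphism between subgroups of $G$ isomorphic to $Q_8$.
\begin{enumerate}
\item If $\alpha(q)$ is not conjugate to $q$ in $G$ for any $q$ of order $4$, then $TC(M)=7$.
\item If $\alpha$ is not the restriction of an inner automorphism of $G$, then $TC(M)\geq 6$.
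\end{enumerate}
\end{lemma}

\begin{proof}
In this proof cohomology has coefficients in $\zmod{2}$. Put
\[ \Lambda=\{(\varepsilon\alpha(q),q)\mid q\in H,\ \varepsilon=\pm1\}\subseteq\Pi. \]
It acts on $E$ through $V=\Lambda/\Delta\{\pm 1\}=H/\{\pm1\}\times\{\pm 1\}$. Write $H^*(V)=\zmod{2}[a,b,c]$, where $a$ and $b$ come from the first factor and $c$ from the second. The manifold $W=(S^3\times S^3)/\Lambda$ is an $\RP^3$-bundle over $S^3/H$, and $c$ restricts to the generator of $H^1(\RP^3)$. In $H^*(S^3/H)$ we have $a^2+ab+b^2=0$ and $a^2b\neq 0$. By the Leray--Hirsch theorem,
\[ e=a^2+ab+b^2 \text{ is zero in } H^2(W),\qquad f=a^2bc^3 \text{ is non-zero in } H^6(W). \]
If $TC(M)\leq k$, then $H^*(V)\to H^*(W)$ factors through $H^*_V(E_k)$ by Lemma \ref{lem:nerve}.

(1) The hypothesis says that $V$ acts freely on $G$. Then $H^6_V(E_6)=H^6(E_6/V)=0$. Since $f\neq 0$ in $H^6(W)$, we cannot have $TC(M)\leq 6$.

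(2) The element $(-1,1)$ fixes no point of $G$, so isotropy groups of $V$ on $G$ embed in $H/\{\pm1\}$. An isotropy group of order $4$ would give $g\in G$ with $gqg^{-1}=\pm\alpha(q)$ for all $q\in H$. These signs can be removed by an inner automorphism of $H$, contrary to the hypothesis. So each non-trivial isotropy group $J$ has order $2$, and $e$ restricts non-trivially to it.

Put $X=E_5$, and let $X'=\coprod_J X^J$ be the non-free part. Since $\dim X=4$, we have $H^n_V(X,X')=0$ for $n\geq 5$. Hence restriction to $X'$ is surjective on $H^4_V$ and injective on $H^6_V$. Choosing a complement of $J$ in $V$ gives $H^*_V(X^J)=H^*(X^J/V)[t]$ with $t$ of degree $1$, and $e$ is a monic quadratic polynomial in $t$. Divide $f$ by $e$ in this ring. The remainder $r_1t+r_0$ vanishes, because $r_1\in H^5(X^J/V)$ and $r_0\in H^6(X^J/V)$. Thus $f$ is a multiple of $e$ in $H^*_V(X')$, and therefore also in $H^*_V(X)$. This fails in $H^*(W)$, so we cannot have $TC(M)\leq 5$.
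\end{proof}

\begin{thm}\label{thm:spherical}
Let $M=S^3/G$ with $|G|\geq 3$. Then $TC(M)=6$ if $H_1(M)$ is cyclic, and $TC(M)=7$ otherwise. In particular, $TC(M)=6$ if and only if $M$ is tame.
\end{thm}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. Suppose that $H_1(M)$ is not cyclic. Then $P$ is generalized quaternion, and there is a homomorphism $\varphi\colon G\to(\zmod{2})^2$ which restricts to the abelianization of $P$. If $P=Q_8$, let $\alpha$ be an automorphism of order $3$. Otherwise write $P=\langle u,v\rangle$, where $\langle u\rangle$ has index $2$, and let $z\in\langle u\rangle$ have order $4$. Then $\varphi(z)=0$, and we define $\alpha\colon\langle z,v\rangle\to\langle z,uv\rangle$ by $\alpha(z)=uv$ and $\alpha(v)=z$. In both cases $\varphi(\alpha(q))\neq\varphi(q)$ for all $q$ of order $4$, so $TC(M)=7$ by Lemma \ref{lem:quaternion}. Such an $M$ is not tame: condition (a) would force $\mu(M)=0$ by Lemma \ref{lem:circle}.

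Now suppose that $H_1(M)$ is cyclic. If $G$ is cyclic, then $\mu(M)\in H_6(G)=0$, and Lemma \ref{lem:cyclic} gives $TC(M)=6$. In general, if a subgroup of index $d$ in $G$ is cyclic, then the corresponding cover shows that $d^2\mu(M)=0$. So $\mu(M)$ has order prime to $p$ whenever the Sylow $p$-subgroup is cyclic, and in particular for every odd $p$. Hence $\mu(M)$ has order a power of $2$. The group $\Gamma$ is not dihedral of order divisible by $4$, since its abelianization is cyclic. Three cases remain.

Let $\Gamma$ be dihedral of order $2m$ with $m$ odd. Then $P$ has a central subgroup of index $2$, so it is abelian, hence cyclic. Thus $\mu(M)=0$. We have $|P|\geq 4$ because $-1$ is a scalar. By Burnside's normal complement theorem $G$ retracts onto $P$, and Lemma \ref{lem:cyclic} applies.

Let $\Gamma$ be $A_4$ or $A_5$. Only one multiplicity is even, so $\mu(M)=0$ by Lemma \ref{lem:circle}. Here $P=Q_8$, and $N(P)$ acts on $P/\{\pm1\}$ through a group of odd order. Apply Lemma \ref{lem:quaternion}(2) to an automorphism of $P$ which acts on $P/\{\pm1\}$ with order $2$.

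Let $\Gamma=S_4$. Then $M$ has a cover of odd degree with fundamental group $O^*$, so $\mu(M)=0$ by Lemma \ref{lem:octahedral}. Here $P=Q_{16}$. Its two subgroups isomorphic to $Q_8$ map onto a normal and a non-normal subgroup of $S_4$, so they are not conjugate in $G$. Apply Lemma \ref{lem:quaternion}(2) to any isomorphism between them.
\end{proof}

\section{Connected sums}\label{sec:sums}

Write the prime decomposition as
\begin{equation}\label{eq:prime}
M=M_1\,\#\cdots\#\,M_r\,\#\,k(S^1\times S^2),
\end{equation}
where each $M_i\neq S^3$ is irreducible, and put $G_i=\pi_1(M_i)$. Let $n_i=|G_i|$ if $G_i$ is finite, and $n_i=0$ otherwise. Then $H_3(G_i)=\Z/n_i\Z$ is generated by $[M_i]$, and $[M]$ maps to $\sum[M_i]$ in $H_3(G)=\bigoplus H_3(G_i)$.

\subsection{Sums with an irreducible summand}

\begin{lemma}\label{lem:freeproduct}
Let $G=A*B$ with $A$ and $B$ non-trivial, and let $\rho\colon\Pi\to A\times B$ be the product of the two retractions. If $n\geq 4$ is even and $z\in H_n(\Pi)$ satisfies $\kappa_*z=0$, then $\rho_*z$ lies in the subgroup $H_n(A)\oplus H_n(B)$ of $H_n(A\times B)$.
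\end{lemma}

\begin{proof}
Consider the conjugates of $A$ and $B$, together with the centralizers $C$ of the elements not conjugate into a factor. The latter are infinite cyclic. Distinct members $H$ of this family meet trivially, and every centralizer of a non-trivial element lies in one of them. So $S=\bigcup E(gH)$ is ample.

Apply \eqref{eq:sum} and \eqref{eq:exact} with $S_0=\coprod E(\{g\})$. The last map in \eqref{eq:exact} is injective, since $\Delta N(H)$ is a retract of $\Pi_H$. Hence $H_n^\Pi(S)$ is generated by the images of $H_n(\Delta G)$ and of the groups $H_n(\Pi_H)$. The group $H_n(\Delta G)=H_n(A)\oplus H_n(B)$ maps into the stated subgroup. So do the homology groups of $\Pi_A=A\times A$ and $\Pi_B=B\times B$. Finally, $\Pi_C$ is $\Z^2$ or $\Z^2\rtimes\zmod{2}$, with $\zmod{2}$ acting by $-1$. The homology of the latter group in degrees at least $3$ comes from the four fixed points of the involution on the torus, so it vanishes in even degrees. Thus $H_n(\Pi_C)=0$, and Lemma \ref{lem:ample} finishes the proof.
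\end{proof}

\begin{proposition}\label{prop:sums}
Let $M$ be as in \eqref{eq:prime}.
\begin{enumerate}
\item $\mu(M)=0$ if and only if $\mu(M_i)=0$ for all $i$ and the numbers $n_i$ are pairwise coprime.
\item If $r\geq 1$ and $k\geq 1$, then $TC(M)\geq 6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\mu(M)=\sum_{i,j}\kappa_*([M_i]\times[M_j])$. The term with $i=j$ is the image of $\mu(M_i)$, and the other terms are annihilated by $\gcd(n_i,n_j)$. This proves sufficiency. If $\mu(M)=0$, then $\mu(M_i)=0$ because $M\to M_i$ has degree one. Suppose that $\gcd(n_1,n_2)\neq 1$. Take $A=G_1$, and let $B$ be the free product of the remaining factors. Then $\rho_*[M\times M]$ is a non-zero element of $H_3(A)\otimes H_3(B)$, so $\mu(M)\neq 0$ by Lemma \ref{lem:freeproduct}.

(2) Let $\gamma$ be the circle of one summand $S^1\times S^2$, and write $G=A*B$ with $B=\langle\gamma\rangle$. Let $v\in H^2(M)$ be Poincar\'e dual to $\gamma$. Suppose that $U_1,\ldots,U_5$ cover $M\times M$ and admit motion planners. The two projections are homotopic on $U_5$, so $v\times 1-1\times v$ vanishes there. Its Poincar\'e dual
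\[ z=\pm[\gamma]\times[M]\pm[M]\times[\gamma] \]
therefore comes from $H_4(U_1\cup\cdots\cup U_4)$. As $\dim E_4=3$, Lemma \ref{lem:nerve} gives $\kappa_*z=0$. But $\rho_*z$ is a non-zero element of $H_3(A)\otimes H_1(B)$, which contradicts Lemma \ref{lem:freeproduct}.
\end{proof}

\subsection{Free fundamental groups}

In the remaining case we use cohomology with coefficients in $\pi_2$.

\begin{proposition}\label{prop:free}
If $r=0$ and $k\geq 2$, then $TC(M)=5$.
\end{proposition}

\begin{proof}
The upper bound holds since $\cat(M)=3$. Put $P=H_2(\widetilde M;\Q)\neq 0$. Let $C\subseteq G$ be infinite cyclic and $L$ any $\Q[C]$-module. The spectral sequence of the covering $\widetilde M\to\widetilde M/C$ gives
\begin{equation}\label{eq:noinv}
(P\otimes L)^C=H_1(C;P\otimes L)=H_3(\widetilde M/C;L)=0,
\end{equation}
because $\widetilde M/C$ is not compact.

Let $S=\bigcup E(gC)$, where $C$ runs over the maximal cyclic subgroups. This subcomplex is ample and contains the $1$-skeleton of $E$. Let $\Pi$ act on $P\otimes P$ factorwise. Then $H_2(\Delta G;P\otimes P)=0$ since $G$ is free, while $H_2(C\times C;P\otimes P)$ and $H_1(\Delta C;P\otimes P)$ vanish by \eqref{eq:noinv}. So \eqref{eq:sum} and \eqref{eq:exact} give
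\begin{equation}\label{eq:vanish}
H_2^\Pi(S;P\otimes P)=0.
\end{equation}

Since $H^3(G;P)=0$, there is a class $w\in H^2(M;P)$ whose pull-back to $\widetilde M$ is the identity of $P$. Its Poincar\'e dual is a non-zero element of $H_1(M;P)=H_1(G;P)$. Let $w_1$, $w_2$ be the pull-backs of $w$ to $M\times M$. By the K\"unneth formula, the class $z=w_1w_2\cap[M\times M]$ has non-zero image in $H_2(\Pi;P\otimes P)$.

Suppose that $TC(M)\leq 4$, and let $\nu\colon\widetilde M\times\widetilde M\to E_4$ be the map constructed in Lemma \ref{lem:nerve}. Consider the open stars of vertices in the barycentric subdivision of $E_4$. Let $O$ be the union of the stars of barycentres of simplices in $S$; it deformation retracts equivariantly onto $S\cap E_4$. For $j=1,2$, let $O_j$ be the union of the stars of barycentres of $(j+1)$-simplices not in $S$. These three sets cover $E_4$. Their preimages under $\nu$ descend to an open cover $W$, $W_1$, $W_2$ of $M\times M$.

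The stars in $O_j$ are disjoint and are permuted freely by $\Pi$. So $W_j$ is a disjoint union of copies of sets $D=\nu^{-1}(\text{star})\subseteq \widetilde M\times\widetilde M$. A simplex outside $S$ has two distinct labels $g$ and $g'$. On the corresponding set $D$, the lifted motion planners give homotopies
\[ g\circ\mathrm{pr}_2\simeq\mathrm{pr}_1\simeq g'\circ\mathrm{pr}_2. \]
Hence each projection maps $H_2(D;\Q)$ to the vectors of $P$ fixed by some non-trivial element of $G$. By \eqref{eq:noinv}, both projections are zero on $H_2(D;\Q)$. Thus $w_j$ vanishes on $W_j$, and $w_1w_2$ vanishes on $W_1\cup W_2$. It follows that $z$ comes from $H_2(W;P\otimes P)$. The image of $z$ in $H_2(\Pi;P\otimes P)$ then comes from the group \eqref{eq:vanish}, a contradiction.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $M$ be a closed connected orientable $3$-manifold with prime decomposition \eqref{eq:prime}.
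\begin{enumerate}
\item If $M=S^3$, then $TC(M)=2$.
\item If $M$ is $\RP^3$, $T^3$ or $S^1\times S^2$, then $TC(M)=4$.
\item If $r=0$ and $k\geq 2$, then $TC(M)=5$.
\item Suppose that $M$ is none of the above. Then $TC(M)=6$ if all $M_i$ are tame and either $r=1$, or the groups $\pi_1(M_i)$ are finite of pairwise coprime orders. Otherwise $TC(M)=7$.
\end{enumerate}
\end{thm}

\begin{proof}
The first three statements are \eqref{eq:small} and Proposition \ref{prop:free}. The manifolds $\RP^3$ and $T^3$ are tame and have $\mu=0$. So by Theorems \ref{thm:aspherical} and \ref{thm:spherical}, we have $\mu(M_i)=0$ if and only if $M_i$ is tame. Propositions \ref{prop:criterion} and \ref{prop:sums}(1) now show that $TC(M)\leq 6$ precisely under the conditions in (4).

It remains to check that $TC(M)\geq 6$ under these conditions. If $k\geq 1$, use Proposition \ref{prop:sums}(2). If $k=0$ and $r=1$, use Theorems \ref{thm:aspherical} and \ref{thm:spherical}. If $r\geq 2$, then some $G_i$ has odd order and is therefore cyclic. Apply Lemma \ref{lem:cyclic} to the retraction $G\to G_i$.
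\end{proof}

\begin{cor}\label{cor:homology}
Let $\Sigma\neq S^3$ be an integral homology $3$-sphere. Then $TC(\Sigma)=6$ if $\Sigma$ is Seifert fibred, and $TC(\Sigma)=7$ otherwise.
\end{cor}

\begin{proof}
A Seifert fibred homology sphere is irreducible, has base $S^2$ and has pairwise coprime multiplicities, so it is tame. Conversely, tame manifolds are Seifert fibred. A non-trivial finite fundamental group of a homology $3$-sphere has order $120$, so the coprimality condition fails whenever $r\geq 2$.
\end{proof}

\section{Smooth $\zmod{p}$-spheres}\label{sec:actions}

Let $p$ be a prime. \textit{Equivariant topological complexity} $TC_{\zmod{p}}$ of Colman and Grant \cite{CG} is defined like $TC$, with invariant open sets and equivariant motion planners. For \textit{invariant topological complexity} $TC^{\zmod{p}}$ of Lubawski and Marzantowicz we refer to \cite{LM}. Suppose that $X$ is a connected smooth $\zmod{p}$-manifold with non-empty connected fixed point set $F$. By \cite[Corollary 5.4]{CG} and \cite[Remark 3.24, Corollary 3.26]{LM},
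\begin{equation}\label{eq:equiv}
TC(F)\leq TC_{\zmod{p}}(X),\qquad TC(F)\leq TC^{\zmod{p}}(X)\leq 2\cat_{\zmod{p}}(X)-1.
\end{equation}

\begin{proposition}\label{prop:spheres}
Let $S^n$ be a smooth $\zmod{p}$-sphere whose fixed point set $F$ is a non-simply-connected $3$-manifold. Then
\[ TC_{\zmod{p}}(S^n)=TC(F)\leq TC^{\zmod{p}}(S^n)\leq 7. \]
\end{proposition}

\begin{proof}
By Smith theory, $F$ is a mod $p$ homology sphere, so it is connected and orientable. Put $m=TC(F)$. Theorem \ref{thm:main} gives $m\geq 4$. Consider the $m$-fold fibrewise join of the path fibration over $S^n\times S^n$. On fixed points it restricts to the corresponding join for $F$, which has a section by a theorem of Schwarz \cite{Schwarz}. The cells outside $F\times F$ are free and have dimension at most $2n$, while the fibre $(\Omega S^n)^{*m}$ is $(mn-2)$-connected. Hence the section extends equivariantly over $S^n\times S^n$. Its join coordinates give $m$ invariant open sets with equivariant motion planners.

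The same argument applies to the $4$-fold join of the fibration of paths starting at a fixed point, since $\cat(F)\leq 4$. It gives $\cat_{\zmod{p}}(S^n)\leq 4$. Now use \eqref{eq:equiv}.
\end{proof}

\begin{cor}\label{cor:spheres}
Suppose that the fixed point set $\Sigma$ of a smooth $\zmod{p}$-sphere $S^n$ is an integral homology $3$-sphere other than $S^3$. If $\Sigma$ is Seifert fibred, then $TC_{\zmod{p}}(S^n)=6$. Otherwise $TC_{\zmod{p}}(S^n)=TC^{\zmod{p}}(S^n)=7$.
\end{cor}

\begin{ex}
Let $p$ be odd, and let $\Sigma\neq S^3$ be a Brieskorn sphere which bounds a smooth contractible $4$-manifold. The construction in \cite[Section 4]{BK} realizes both $\Sigma$ and $\Sigma\,\#\,\Sigma$ as fixed point sets of smooth $\zmod{p}$-actions on $S^5$. The first action has $TC_{\zmod{p}}=6$, and the second has $TC_{\zmod{p}}=7$.
\end{ex}

For a free action of a finite group $G$ one has $TC^G(X)=TC(X/G)$ by \cite[Theorem 3.10]{LM}. So Theorem \ref{thm:spherical} and \eqref{eq:small} also compute invariant topological complexity of all free smooth actions of finite groups on $S^3$.

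We have not decided whether $TC^{\zmod{p}}(S^n)$ is $6$ or $7$ when $\Sigma$ is Seifert fibred. More importantly, orientability was assumed throughout.

\begin{problem*}
What is topological complexity of closed non-orientable $3$-manifolds?
\end{problem*}

\noindent The method of Section \ref{sec:prelim} applies with twisted coefficients. However, two-sided projective planes bring in centralizers of a kind not considered here.

\appendix

\section{The binary octahedral group}

The multiplicities of $S^3/O^*$ are $(2,3,4)$, so Lemma \ref{lem:circle} leaves room for an obstruction of order $2$. It turns out to vanish.

\begin{lemma}\label{lem:octahedral}
If $M$ has fundamental group $O^*$, then $\mu(M)=0$.
\end{lemma}

\begin{proof}
Since $[M]$ generates $H_3(O^*)$, the statement depends only on the group. So we may take $O^*$ to be the standard group of unit quaternions, with $h=-1$. Recall that it has two conjugacy classes of elements of order $4$. One consists of $\pm\mathbf i$, $\pm\mathbf j$, $\pm\mathbf k$. The other consists of the twelve elements obtained from $(\pm\mathbf i\pm\mathbf j)/\sqrt2$ by permuting $\mathbf i$, $\mathbf j$, $\mathbf k$.

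Let $F_1$ and $F_2$ be the fibres of multiplicities $2$ and $4$. By Lemma \ref{lem:circle} and symmetry, it suffices to show that $\kappa_*H_6(\B_{12})=0$. After conjugation, $F_1$ represents $x=(\mathbf i+\mathbf j)/\sqrt2$, and $F_2$ represents an element $q$ of the form $(\pm1\pm\mathbf i)/\sqrt2$. The group $\pi_1(\B_{12})\cong\Z\times\zmod{2}$ has generators which map to
\[ \gamma=(1,q),\qquad \tau=(x,q^2) \]
in $\bPi=\Pi/\Delta\{\pm1\}$, and its sixth homology group is generated by $[S^1]\times[\RP^5]$.

For an element $c\in\bPi$ commuting with $\tau$, let $\zeta(c)\in H_6(Y)$ be the image of $[S^1]\times[\RP^5]$ under the homomorphism $\Z\times\zmod{2}\to\bPi$ given by $c$ and $\tau$. Then $\zeta$ is a homomorphism on the centralizer of $\tau$, and we have to show that $\zeta(\gamma)=0$. Since $H_6(\zmod{2})=0$, we have $\zeta(\tau)=0$. For the same reason, Lemma \ref{lem:fixed} shows that $\zeta(c)=0$ whenever $c$ fixes an element of $G$, that is, whenever the two coordinates of $c$ are conjugate. Consider
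\[ c_1=(\mathbf k,\mathbf j),\qquad c_2=(\mathbf kx,\mathbf jq). \]
Their first coordinates anticommute with $x$, and their second coordinates anticommute with $q^2=\pm\mathbf i$. So both commute with $\tau$ in $\bPi$. The coordinates of $c_1$ lie in the first conjugacy class above. Those of $c_2$, namely $(\mathbf j-\mathbf i)/\sqrt2$ and $(\pm\mathbf j\pm\mathbf k)/\sqrt2$, lie in the second. Hence $\zeta(c_1)=\zeta(c_2)=0$. Finally, $c_1^{-1}c_2=(x,q)=\tau\gamma^{-1}$, and so $\zeta(\gamma)=0$.
\end{proof}

\end{document}
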